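\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\diamond}

\title{An Optimal Separation between Deterministic and\\
Zero-Error Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit total Boolean function $F$ whose zero-error randomized
query complexity $R_0(F)$ and deterministic query complexity $D(F)$ satisfy
$R_0(F)=O(\sqrt{D(F)})$. This matches the classical bound
$R_0(f)\ge\sqrt{D(f)}$ up to a constant factor. It improves the separation
$R_0=\widetilde O(D^{3/4})$ of Mukhopadhyay and Sanyal, and removes all
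logarithmic factors from the separation $R_0=\widetilde O(\sqrt D)$ of Ambainis
et al. More generally, for all $N$ and $\eps$ we give a function on $N$ bits
with $D\ge(1-\eps)N$ and $R_0=O(\eps^{-4}\sqrt N)$, and we show that a
polynomial dependence on $1/\eps$ is necessary. We also prove that
$D(f)\le\frac78R_0(f)^2+\frac12$ for every total $f$, so the leading constant in
the classical bound cannot be attained asymptotically.
\end{abstract}

\section{Introduction}
\label{intro}
A query algorithm computes a known function on an unknown input by reading input
bits one at a time, and pays only for the bits it reads. We write $D(f)$ for the
cost of computing $f$ deterministically. For randomized algorithms we write
$R_0(f)$, $R_1(f)$ and $R(f)$, according to whether the algorithm has zero,
one-sided or two-sided error. All functions in this paper are total. We ask how
much smaller than $D(f)$ the measure $R_0(f)$ can be.

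The gap is at most quadratic. The inequality
\begin{equation}
\label{classical}
D(f)\le C(f)^2\le R_0(f)^2,
\end{equation}
where $C(f)$ is the certificate complexity, is due to Blum and Impagliazzo
\cite{BI}, Hartmanis and Hemachandra \cite{HH} and Tardos \cite{Tar}. Saks and
Wigderson \cite{SW} proved that the binary NAND tree has
$R_0=\Theta(D^{0.753\ldots})$, and conjectured that no function does better. Two
papers refuted the conjecture in 2015, both starting from the pointer function
of G\"o\"os, Pitassi and Watson \cite{GPW}. Mukhopadhyay and Sanyal \cite{MS}
showed that this function has $R_0=\widetilde O(D^{3/4})$ and
$R_1=\widetilde O(\sqrt D)$; the exponent $3/4$ is tight for it \cite{RS}.
Ambainis, Balodis, Belovs, Lee, Santha and Smotrovs \cite{ABB} added back
pointers, and obtained a function on $N$ bits with $D=\Omega(N/\log N)$ and
$R_0=\widetilde O(\sqrt N)$.

Two recent papers bear on the question.
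\begin{enumerate}
\item Ambainis, Iraids and Kokainis \cite{AIK}, building on Pabbaraju
\cite{Pab}, gave a function with $R_1=O(\sqrt D)$, without logarithmic factors
(see also Ben-David and Kothari \cite{BK}). Their function has $C=\Theta(D)$, so
it does not separate $D$ from $R_0$.
\item Kothari \cite{Kot} improved Nisan's bound $D(f)=O(R(f)^3)$ \cite{Nis} to
$D(f)=O(R(f)^{2.943})$. The main step shows that a function on $N$ bits with
$D(f)=N$ has $R(f)=\Omega(N^{0.5148})$.
\end{enumerate}
For zero error, the best separation has remained that of \cite{ABB} (see
\cite[Section~1]{Kot}). It falls short of \eqref{classical} by a polylogarithmic
factor. We close this gap.

\subsection{Query Models}
Let $\Sigma$ be a finite alphabet and let $f:\Sigma^N\to\{0,1\}$. A query returns
one symbol of the input. Our theorems concern Boolean functions, for which
$\Sigma=\{0,1\}$. An alphabet of size $11$ is used in the construction. We write
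$[n]=\{1,\dots,n\}$.

\paragraph{Deterministic query complexity.}
$D(f)$ is the least depth of a decision tree that outputs $f(x)$ on every input
$x$. We assume that trees never repeat a query. A \emph{certificate} for $x$ is a
partial assignment that agrees with $x$ and forces the value of $f$. The measure
$C(f)$ is the maximum, over $x$, of the size of a smallest certificate for $x$.

\paragraph{Randomized query complexity.}
A zero-error algorithm is a distribution over decision trees, each of which
computes $f$. Its cost is the maximum, over $x$, of the expected number of
queries on $x$, and $R_0(f)$ is the least possible cost. The answers received in
any run of such an algorithm form a certificate. The measures $R(f)$ and $R_1(f)$
count queries in the worst case and allow error probability $1/3$, on both values
of $f$ and on one value respectively. Both are $O(R_0(f))$ by Markov's
inequality.

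\subsection{Our results}
\label{us}
Our main result is the following.

\begin{theorem}
\label{th1}
For every $N$ there is an explicit Boolean function $F$ on $N$ bits with
$D(F)\ge N/2$ and $R_0(F)=O(\sqrt N)$. In particular,
$R_0(F)=\Theta(\sqrt{D(F)})$.
\end{theorem}

Theorem~\ref{th1} is the case $\eps=1/2$ of part (a) of the next theorem, in
which deterministic algorithms are forced to read almost the whole input.

\begin{theorem}
\label{th2}
Let $N\ge1$ and $0<\eps\le1/2$. The following hold with absolute implied
constants.
\begin{enumerate}
\item[(a)] There is an explicit Boolean function $F$ on $N$ bits with
$D(F)\ge(1-\eps)N$ and $R_0(F)=O(\eps^{-4}\sqrt N)$.
\item[(b)] If $\eps\ge1/N$, then every Boolean function $f$ on $N$ bits with
$D(f)\ge(1-\eps)N$ has $R_0(f)=\Omega(\eps^{-0.0148}\sqrt N)$.
\end{enumerate}
\end{theorem}

So $R_0=O(\sqrt N)$ is compatible with $D\ge cN$ for every constant $c<1$, but
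not with $D=(1-o(1))N$. Part (b) is a short consequence of Kothari's shrinkage
lemma \cite{Kot}. One might also hope to strengthen Theorem~\ref{th1} to
$D(F)=(1-o(1))R_0(F)^2$. This is impossible.

\begin{theorem}
\label{th3}
Every Boolean function $f$ satisfies $D(f)\le\frac78R_0(f)^2+\frac12$.
\end{theorem}

We do not determine the best constant. Nor do we improve the exponent for
two-sided error, which remains between $2$ and $2.943$.

\medskip
We now define the function. Fix integers $k,q\ge2$. For a first reading, think of
$k$ as a constant and of $q$ as growing. Let $L$ be the least positive even
integer with $2^L\ge80k^2L$, so that $2^L=O(k^2\log k)$. Put
\begin{equation}
\label{params}
m=q^2,\qquad n=2^Lm,\qquad u=40Lm,
\qquad\text{and note that}\qquad 2ku\le n/k.
\end{equation}
Since $n$ is a perfect square, there is an explicit undirected $8$-regular
multigraph $G$ on $[n]$, with loops allowed, all of whose adjacency eigenvalues
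except the largest have absolute value at most $5\sqrt2$. This is the
Margulis--Gabber--Galil expander \cite{GG}; see \cite[Theorem~8.2]{HLW}. Number
the edges at each vertex by the \emph{digits} $1,\dots,8$. For a vertex $v$ and a
possibly empty string $w$ of digits, let $v\cdot w$ be the endpoint of the walk
that starts at $v$ and follows $w$.

The alphabet is $\Sigma=\{\bot,\#,\sep,1,\dots,8\}$. We call $\bot$ a
\emph{blank}, $\#$ a \emph{mark} and $\sep$ a \emph{separator}. An input is a
matrix $M\in\Sigma^{n\times m}$. Row indices are vertices of $G$, and so are
column indices, because $[m]\subseteq[n]$. A column is \emph{marked} if it
contains a mark, and \emph{unmarked} otherwise.

Each mark starts a \emph{record}. The record consists of the mark and the cells
below it, up to but excluding the next mark in the column, or to the end of the
column if there is none. Its \emph{length} is its number of cells, blanks
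included. Suppose that the mark is in row $p$ and that the digits in the record,
read from top to bottom, form the string $w$. Then the record \emph{points to}
column $\min\{p\cdot w,\,m\}$.

\begin{definition}
\label{def}
Column $i$ of $M$ is \emph{winning} if the following hold.
\begin{enumerate}
\item Column $i$ is unmarked.
\item Its non-blank symbols, read from top to bottom, form exactly $m-1$ possibly
empty strings of digits, each followed by a separator. Denote these strings by
$w_j$, $j\in[m]\setminus\{i\}$, in increasing order of $j$.
\item For every $j\ne i$, the cell in row $i\cdot w_j$ of column $j$ is a mark,
and its record points to $i$.
\item The lengths of these $m-1$ records add up to at most $2kn$.
\end{enumerate}
Let $P(M)=1$ if $M$ has a winning column, and $P(M)=0$ otherwise.
\end{definition}

The two bounds that we need for $P$ are the following.

\begin{lemma}
\label{upper}
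$R_0(P)\le(2k+12)n$.
\end{lemma}

\begin{lemma}
\label{lower}
$D(P)\ge(1-1/k)^2mn$.
\end{lemma}

For fixed $k$ we have $m=\Theta(n)$, and $\Sigma$ has constant size. So the two
lemmas give $R_0=O(\sqrt D)$ once each cell is encoded by four bits. In
Section~\ref{boolean} we use a different encoding to obtain
Theorem~\ref{th2}(a). Theorems~\ref{th2}(b) and~\ref{th3} are proved in
Section~\ref{limits}.

\section{Intuition for the Function and the Zero-Error Algorithm}
\label{intuition}
The outline of $P$ comes from earlier work. As in \cite{GPW}, a winning column
points to a witness in every other column. As in \cite{ABB}, each witness points
back to the winning column. Reading one marked column therefore leaves only a
list of candidates, and finding a mark in each candidate proves that $P(M)=0$.
This $0$-certificate, and the plan of our adversary argument, are from
\cite{ABB}. That construction loses logarithmic factors in two places.

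The first is the size of a pointer, which is $\Theta(\log n)$ bits. Our pointers
are walks in an expander, and they vary in length. We show that in any set of $u$
rows one can write records pointing to all the columns, with $O(L)$ digits per
record on average. The same walks, reversed, serve as forward pointers. Allowing
some pairs of columns to be expensive while keeping the average cost constant is
also how \cite{Pab,AIK} avoid logarithms. They use random lists of positions for
this purpose.

The second is the search. Suppose column $j$ has $z_j$ marks. Finding one of them
by sampling takes about $n/z_j$ queries. Rejecting all the candidates listed in
column $j$ therefore takes about $\sum_i n/z_i$ queries, where $i$ ranges over
those candidates. This can be much more than $n$. The algorithm of \cite{ABB}
responds by moving to a column with half as many witnesses, which may happen
$\log n$ times.

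We choose the column by a random walk instead. Sample the current column until a
mark appears, follow its record to a new column, and repeat. Stop after a
uniformly random number $T\in[n]$ of samples. A visit to column $j$ lasts about
$n/z_j$ samples, so it is the last visit with probability about $1/z_j$ at most.
Its contribution to the expected cost of rejecting candidates is then about
$\frac1{z_j}\sum_i n/z_i$, which is the expected duration of the \emph{next}
visit. These durations add up to $O(n)$. Long records cause no difficulty. The
records of a column are disjoint, so their average length is at most $n/z_j$, and
reading one costs about as much as finding it.

\section{Bounding $R_0(P)$}
\label{sec:upper}
In this section we analyse Algorithm~\ref{alg}, which uses two procedures.
\textsc{Probe} looks for a mark in a column. If the column has none,
\textsc{Verify} decides whether it is winning, and the whole algorithm halts.

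\begin{algorithm}[ht]
\caption{Zero-error algorithm for $P$}
\label{alg}
\begin{algorithmic}[1]
\Procedure{Verify}{$i$}
  \State Read column $i$. If condition 1 or 2 of Definition~\ref{def} fails,
  output $0$ and halt.
  \For{each $j\ne i$}
    \State Read row $i\cdot w_j$ of column $j$. If it is a mark, read its record
    cell by cell.
    \State Output $0$ and halt as soon as condition 3 or 4 is seen to fail.
  \EndFor
  \State Output $1$ and halt.
\EndProcedure
\Statex
\Procedure{Probe}{$j$}
  \State Read the cells of column $j$ in a fresh uniformly random order until a
  mark is found.
  \State If a mark is found, return it. Otherwise call \textsc{Verify}$(j)$.
\EndProcedure
\Statex
\State Choose $T\in[n]$ uniformly at random. Set $j\gets1$ and $S\gets0$.
\Loop\label{walkstart}
  \State Call \textsc{Probe}$(j)$, and add the number of cells it read to $S$.
  \State If $S\ge T$, leave the loop.
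  \State Read the record of the mark just found, and let $j$ be the column it
  points to.
\EndLoop\label{walkend}
\State Read all of column $j$.\label{readall}
\State For each record of column $j$, call \textsc{Probe} on the column it points
to.\label{final}
\State Output $0$.\label{reject}
\end{algorithmic}
\end{algorithm}

Lemma~\ref{upper} follows from Claims~\ref{cost} and~\ref{correct} below.

\subsection{Query complexity of Algorithm~\ref{alg}}
Fix an input $M$. We charge for every read, even of a cell that was read before,
and we count the cost of \textsc{Verify} separately from that of \textsc{Probe}.

Let $z_j$ be the number of marks in column $j$, and let $\mu_j$ be the expected
cost of \textsc{Probe}$(j)$. If $z_j=0$ then $\mu_j=n$. If $z_j\ge1$, the mark
returned is uniform among the marks of the column, and $\mu_j=(n+1)/(z_j+1)$.
Hence
\begin{equation}
\label{mu}
\frac{n}{2z_j}\le\mu_j\le\frac{n}{z_j}\qquad\text{whenever }z_j\ge1.
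\end{equation}
Let $A_j$ be the sum, over the records of column $j$, of $\mu_i$, where $i$ is
the column that the record points to. Thus $A_j=0$ if column $j$ is unmarked.

Consider the walk of lines \ref{walkstart}--\ref{walkend} with the test $S\ge T$
removed. This walk is independent of $T$, and it ends only if it probes an
unmarked column. In step $s$, let $j_s$ be the column probed, $\tau_s$ the cost
of the probe, and $\rho_s$ the length of the record found. Put $\rho_s=0$ if no
record is found, and $\tau_s=\rho_s=0$ if the walk has already ended. Let
$S_s=\tau_1+\dots+\tau_s$ and $S_0=0$. Let $I_s$ be the indicator of the event
that step $s$ takes place and $S_{s-1}<n$. Terms containing the factor $I_s$ are
taken to be zero when $I_s=0$.

Algorithm~\ref{alg} executes an initial segment of this walk, and every step that
it executes has $I_s=1$. A step that takes place has $1\le\tau_s\le n$. So there
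is a last index $\sigma\le n$ with $I_\sigma=1$, and it satisfies
$S_{\sigma-1}<n$. It follows that, with probability $1$,
\begin{equation}
\label{sums}
\sum_sI_s\tau_s=S_\sigma\le2n
\qquad\text{and}\qquad
\sum_sI_s\tau_{s+1}\le S_{\sigma+1}\le3n.
\end{equation}
Let $H_s$ be the history of the first $s-1$ steps. It determines $I_s$, and it
determines $j_s$ when $I_s=1$.

\begin{claim}
\label{walkcost}
Lines \ref{walkstart}--\ref{walkend} make at most $6n$ queries in expectation.
\end{claim}
\begin{proof}
The probes cost at most $2n$ by \eqref{sums}. Once a mark is known, reading its
record and detecting where the record ends takes at most as many queries as its
length. Condition on a history $H_s$ with $I_s=1$ and $j_s=j$. The records of
column $j$ are disjoint. So if $z_j\ge1$, then by \eqref{mu}
\[
\E[\rho_s\mid H_s]\le\frac n{z_j}\le2\mu_j=2\,\E[\tau_s\mid H_s].
\]
If $z_j=0$ then $\rho_s=0$. The expected cost of reading records is therefore at
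most $\sum_s\E[I_s\rho_s]\le2\sum_s\E[I_s\tau_s]\le4n$.
\end{proof}

\begin{claim}
\label{finalcost}
Line~\ref{final} makes at most $3n$ queries in expectation.
\end{claim}
\begin{proof}
If the algorithm leaves the loop in step $s$, the expected cost of
line~\ref{final} is at most $A_{j_s}$, since that line uses fresh randomness.
Leaving in step $s$ requires $S_{s-1}<T\le S_s$. Given the entire walk, this has
probability at most $I_s\tau_s/n$. So the expected cost of line~\ref{final} is at
most
\begin{equation}
\label{weighted}
\sum_s\E\Bigl[I_s\,\frac{\tau_sA_{j_s}}n\Bigr].
\end{equation}
Condition on a history $H_s$ with $I_s=1$ and $j_s=j$. If $z_j\ge1$, the walk
follows a uniformly random record of column $j$. With \eqref{mu} this gives
\[
\E\Bigl[\frac{\tau_sA_j}n\Bigm|H_s\Bigr]=\frac{\mu_jA_j}n
\le\frac{A_j}{z_j}=\E[\tau_{s+1}\mid H_s].
\]
If $z_j=0$, both conditional expectations are zero. Hence \eqref{weighted} is at
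most $\sum_s\E[I_s\tau_{s+1}]$, which is at most $3n$ by \eqref{sums}.
\end{proof}

\begin{claim}
\label{cost}
On every input, Algorithm~\ref{alg} makes at most $(2k+12)n$ queries in
expectation.
\end{claim}
\begin{proof}
\textsc{Verify} is called at most once. It reads $n$ cells of column $i$ and at
most $2kn+1$ cells of the records it checks. In each of the other $m-1$ columns
it reads at most one further cell, namely the mark that ends a record or a cell
that fails to be a mark. So it makes at most $n+2kn+m\le(2k+2)n$ queries.
Line~\ref{readall} makes $n$ queries. By Claims~\ref{walkcost}
and~\ref{finalcost}, the rest of the algorithm makes at most $9n$ in expectation.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg}}
\begin{claim}
\label{correct}
Algorithm~\ref{alg} always halts and outputs $P(M)$.
\end{claim}
\begin{proof}
Every iteration of the loop increases $S$, so the algorithm halts.

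Suppose it halts inside \textsc{Verify}$(i)$. Then column $i$ is unmarked. No
other column can be winning, since condition 3 would require a mark in column
$i$. So $P(M)=1$ exactly when column $i$ is winning, which is what
\textsc{Verify}$(i)$ decides.

Suppose instead that it reaches line~\ref{reject}. Then column $j$ is marked, and
so is every column to which a record of column $j$ points. A winning column $i$
would be unmarked, and hence different from $j$. By condition 3 some record of
column $j$ would point to $i$, a contradiction. So $P(M)=0$.
\end{proof}

\section{Deterministic query complexity of $P$}
\label{sec:lower}
The adversary answers with blanks until a column is almost exhausted. It then
uses the remaining cells of that column to point to every possible winner. The
algorithm decides which cells remain, so we first show that any $u$ cells
suffice.

\subsection{Packing records into a column}
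We use the following standard consequence of expansion.

\begin{claim}
\label{mixing}
Let $A,X\subseteq[n]$ and $\ell\ge1$. If $G$ has no walk of length $\ell$ from
$A$ to $X$, then $|A|\,|X|\le2^{-\ell/3}n^2$.
\end{claim}
\begin{proof}
Let $W$ be the adjacency matrix of $G$ divided by $8$, and let
$\lambda=5\sqrt2/8$. Split each indicator vector into a constant vector and a
vector orthogonal to the constants. This gives
\[
0=\mathbf 1_A^{\mathsf T}W^\ell\mathbf 1_X
\ge\frac{|A||X|}n-\lambda^\ell\sqrt{|A||X|}.
\]
Thus $|A||X|\le\lambda^{2\ell}n^2$. Finally, $\lambda^6=(25/32)^3<1/2$.
\end{proof}

\begin{lemma}
\label{packing}
Let $U\subseteq[n]$ with $|U|\ge u$. There is a column that is blank outside $U$,
has at most $u$ non-blank cells, and has exactly $m$ records: for each $i\in[m]$,
one record whose walk ends at vertex $i$.
\end{lemma}
\begin{proof}
Start with a blank column and $X=[m]$, and use up the rows of $U$ in increasing
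order until $X$ is empty. Say that we are in \emph{phase} $h\ge0$ while
$2^{-h-1}m<|X|\le2^{-h}m$, and put $\ell_h=6(L+h+1)$. In phase $h$, let $p$ be
the first unused row of $U$, and act as follows.
\begin{itemize}
\item If $p\cdot w\in X$ for some string $w$ with $|w|\le\ell_h$, write a mark in
row $p$, write $w$ in the next $|w|$ rows of $U$, and remove $p\cdot w$ from $X$.
\item Otherwise \emph{skip} row $p$, leaving it blank.
\end{itemize}
It suffices to show that this process asks for fewer than $u$ rows.

Let $B_h$ be the set of rows skipped in phase $h$, up to any point of the
process, and suppose it is not empty. Let $X_h$ be the set $X$ at the time of the
last of these skips. Since $X$ only shrinks, there is no walk of length $\ell_h$
from $B_h$ to $X_h$. By Claim~\ref{mixing} and $n=2^Lm$,
\[
|B_h|\cdot2^{-h-1}m\le|B_h|\,|X_h|\le2^{-2(L+h+1)}n^2=(2^{-h-1}m)^2.
\]
So $|B_h|\le2^{-h-1}m$, and at most $m$ rows are skipped in all.

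Phase $h$ writes at most $2^{-h}m$ records, and each needs at most $\ell_h+1$
rows of $U$. The total number of rows asked for is therefore at most
\[
m+\sum_{h\ge0}2^{-h}m\,(6L+6h+7)=(12L+27)m<u.\qedhere
\]
\end{proof}

\subsection{The adversary}
\begin{proof}[Proof of Lemma~\ref{lower}]
Initially all columns are \emph{open}. A query to an open column with more than
$2ku$ unqueried cells is answered by $\bot$. When a query arrives at an open
column with exactly $2ku$ unqueried cells, the adversary \emph{closes} the
column. It applies Lemma~\ref{packing} with $U$ the set of unqueried rows, and
answers this query and all later queries to the column accordingly. By
\eqref{params}, a closed column has received more than $n-2ku\ge(1-1/k)n$
queries.

Suppose a decision tree stops after fewer than $(1-1/k)^2mn$ queries. Then more
than $m/k$ columns are open. We give two inputs that agree with all the answers
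and have different values.

For the first input, make every open column entirely blank. Closed columns
violate condition 1 of Definition~\ref{def}, and open columns violate
condition~2. So the value is $0$.

For the second input, begin by filling every open column using
Lemma~\ref{packing}, again with $U$ its set of unqueried rows. Now for all
$i,j\in[m]$, column $j$ has exactly one record whose walk ends at $i$. Let
$s_{ij}$ be the length of this record and $t_{ij}$ its number of non-blank cells.
For each $j$ we have $\sum_is_{ij}\le n$ and $\sum_it_{ij}\le u$. Hence
\[
\sum_{i\in[m]}\sum_{j\in[m]}\Bigl(\frac{s_{ij}}n+\frac{t_{ij}}u\Bigr)\le2m.
\]
More than $m/k$ columns are open, so for some open column $i$ the inner sum is at
most $2k$. For this $i$,
\begin{equation}
\label{goodcol}
\sum_js_{ij}\le2kn\qquad\text{and}\qquad\sum_jt_{ij}\le2ku.
\end{equation}

Now erase column $i$. For $j\ne i$, the record of column $j$ that points to $i$
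describes a walk of length $t_{ij}-1$ from the row $p_j$ of its mark to $i$.
Since $G$ is undirected, there is a string $w_j$ of the same length with
$i\cdot w_j=p_j$. Write the strings $w_j$ in order, each followed by a separator,
in the unqueried cells of column $i$. They fit by the second inequality of
\eqref{goodcol}, because an open column has at least $2ku$ unqueried cells.
Column $i$ now satisfies conditions 1--3, and it satisfies condition 4 by the
first inequality of \eqref{goodcol}. So the value is $1$.
\end{proof}

\subsection{From symbols to bits}
\label{boolean}
\begin{proof}[Proof of Theorem~\ref{th2}(a)]
Identify $\Sigma$ with $\{0,\dots,10\}$. Replace each cell by $b=9k$ bits, and
let the symbol in the cell be their Hamming weight modulo $11$. This turns $P$
into a total Boolean function $F$ on
\[
N_0=bmn=9k\,2^Lq^4
\]
bits. We have $n^2=2^LN_0/(9k)$ and $2^L=O(k^2\log k)$. So Lemma~\ref{upper}
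gives
\[
R_0(F)\le b(2k+12)n=O(k^3\sqrt{N_0}).
\]

A decision tree for $F$ can be simulated to compute $P$, as follows. Answer $0$
to the first $b-10$ queries inside a cell. At the next query inside that cell,
query its symbol and set its ten unanswered bits so that they encode this symbol.
When the tree stops, every cell whose symbol was not queried has at least ten
unanswered bits. So some encoding of the true matrix agrees with all the answers,
and the output is correct. Each symbol query is paid for by $b-9$ bit queries. By
Lemma~\ref{lower},
\[
D(F)\ge(b-9)D(P)\ge(1-1/k)^3N_0.
\]

Given $N$ and $\eps$, take $k=\lceil4/\eps\rceil$. If $N<9k\,2^L(4k)^4$, then
$N=O(k^8)$, and the parity function has $D=N$ and $R_0\le N=O(k^4\sqrt N)$.
Otherwise take the largest $q$ with $N_0\le N$. Then $q\ge4k$, so
$N_0\ge(q/(q+1))^4N\ge(1-1/k)N$. Add $N-N_0$ dummy variables to $F$. The
resulting function has $D\ge(1-1/k)^4N\ge(1-\eps)N$ and $R_0=O(k^3\sqrt N)$.
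\end{proof}

\section{Limits on the separation}
\label{limits}

\subsection{Dependence on $\eps$}
For a binary decision tree $\mathcal T$, let
$\Phi(\mathcal T)=\log_{3.04}\sum_v1.52^{\mathrm{depth}(v)}$, where $v$ ranges
over the leaves. Since $\log_{3.04}1.52>1/3$, we have
\begin{equation}
\label{phi}
\tfrac13\,\mathrm{depth}(\mathcal T)\le\Phi(\mathcal T)\le
\mathrm{depth}(\mathcal T).
\end{equation}

\begin{lemma}[Kothari {\cite[Lemma~4]{Kot}}]
\label{shrink}
Let $\gamma=0.5148$. For every decision tree $\mathcal T$ on $t$ Boolean
variables and all $b_1,\dots,b_t\in\{0,1\}$,
\[
\frac1t\sum_{i=1}^t\Phi(\mathcal T|_{x_i=b_i})\le
\Bigl(1-\frac\gamma t\Bigr)\Phi(\mathcal T).
\]
\end{lemma}

We follow Kothari's restriction argument, but stop it early and apply
\eqref{classical}.

\begin{proof}[Proof of Theorem~\ref{th2}(b)]
For $\eps>1/4$ the bound follows from \eqref{classical}. Let $\eps\le1/4$ and
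$K=2\lceil\eps N\rceil$. Since $\eps N\ge1$, we have $K\le4\eps N\le N$.

Take an optimal zero-error algorithm for $f$, and make it give up if it needs
more than $2R_0(f)$ queries. This yields a random tree $\mathcal T$ with
$\E\,\Phi(\mathcal T)\le2R_0(f)$. It never errs, and on every input it answers
with probability at least $1/2$.

We fix variables one at a time. Suppose $t$ remain. Each remaining variable $x_i$
has a value $b_i$ that lowers the deterministic complexity of the current
function by at most $1$. By Lemma~\ref{shrink}, averaged over $\mathcal T$, one
of the restrictions $x_i=b_i$ multiplies $\E\,\Phi$ by at most $1-\gamma/t$.
Apply it, and continue until $K$ variables remain. The resulting function $g$ and
random tree $\mathcal T'$ satisfy $D(g)\ge K-\eps N\ge\eps N$ and
\[
\E\,\Phi(\mathcal T')\le2R_0(f)\prod_{t=K+1}^N\Bigl(1-\frac\gamma t\Bigr)
\le2R_0(f)\Bigl(\frac{K+1}{N+1}\Bigr)^\gamma\le2R_0(f)(5\eps)^\gamma.
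\]
By \eqref{classical}, some input of $g$ has no certificate smaller than
$\sqrt{\eps N}$. With probability at least $1/2$ the tree $\mathcal T'$ answers on
this input, and then its depth is at least $\sqrt{\eps N}$. So
$\E\,\Phi(\mathcal T')\ge\sqrt{\eps N}/6$ by \eqref{phi}. Comparing the two bounds
gives $R_0(f)=\Omega(\eps^{1/2-\gamma}\sqrt N)$.
\end{proof}

\subsection{The leading constant}
We run the argument behind \eqref{classical} for three quarters of its rounds,
and finish with the disjoint-blocks argument of \cite{Nis,BBC}.

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $r=R_0(f)$ and fix an optimal zero-error algorithm $\mathcal A$. Choose an
integer $t=3r/4+\delta\ge0$ with $|\delta|\le1/2$, and put $a=r-t$. We describe a
deterministic algorithm with two stages. It stops as soon as its answers
determine $f$.

The first stage has $t$ rounds. In each round, choose a $1$-input that agrees
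with the answers so far, and query a certificate for it of size at most $r$.
Suppose $f$ is still undetermined afterwards, and let $g$ be the restricted
function. Consider any run of $\mathcal A$ on a $0$-input that agrees with all
the answers. This run reads a $0$-certificate, which conflicts with the
$1$-certificate of each round. The conflict is at a variable first queried in
that round, because both certificates agree with the earlier answers. So the run
reads at least $t$ fixed variables. Restricting $\mathcal A$ therefore gives a
zero-error algorithm $\mathcal A'$ for $g$ with expected cost at most $a$ on every
$0$-input. In particular, every $0$-input of $g$ has a certificate of size at
most $a$.

In each round of the second stage, choose a $0$-input of $g$ that agrees with the
answers so far, and query such a certificate. Suppose round $h$ takes place. Then
some $1$-input $y$ of $g$ agrees with the answers of the first $h-1$ rounds. For
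$s\le h$, let $B_s$ be the set of variables on which $y$ disagrees with the
certificate of round $s$. Flipping $B_s$ in $y$ gives a $0$-input $y^{(s)}$ of
$g$. The sets $B_s$ are pairwise disjoint: if $s<s'$, the variables of $B_s$ have
been queried by the end of round $s$, and both $y$ and the certificate of round
$s'$ agree with those answers.

Every tree in the support of $\mathcal A'$ must query all $h$ of these sets on
input $y$. Its run on $y^{(s)}$ is the same as its run on $y$ up to and including
the first query to $B_s$. These first queries occur at $h$ distinct times, so the
costs of the tree on $y^{(1)},\dots,y^{(h)}$ add up to at least $h(h+1)/2$.
Taking expectations gives $ha\ge h(h+1)/2$, so $h<2a$.

The total number of queries is thus at most
\[
tr+2a^2=\Bigl(\frac{3r}4+\delta\Bigr)r+2\Bigl(\frac r4-\delta\Bigr)^2
=\frac78r^2+2\delta^2\le\frac78r^2+\frac12.\qedhere
\]
\end{proof}

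\end{document}
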